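\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\mes}{\mathrm{mes}}
\newcommand{\wt}{\widetilde}

\title{\bf Mesoscopic colonization by Taylor truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a unitary matrix model of size $N$ in which a newborn spectral band
holds $\kappa$ eigenvalues, $1\ll\kappa\ll N$. Bertola, Lee and Mo proved by
Riemann--Hilbert analysis that, for a suitable perturbation of the critical
potential, these eigenvalues follow the equilibrium measure of a prescribed
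polynomial. We give an elementary proof. The eigenvalue density solves an extremal
problem for polynomials, and two truncations of Taylor series trap it between the
densities of two ordinary ensembles of size close to $\kappa$. The proof works for
every $\kappa\to\infty$ with $\kappa=o(N)$, assumes no regularity of the
equilibrium measures, and gives uniform convergence of the rescaled density.
\end{abstract}

\tableofcontents

\section{Introduction and result}

When the potential of a matrix model is deformed, a new band may open at a positive
distance from the existing spectrum. Bertola, Lee and Mo \cite{BLM} gave the name
\emph{mesoscopic colonization} to the stage at which this band holds many
eigenvalues, but still a vanishing fraction of the total. Our purpose is to give a
short proof of their theorem. We begin with the classical facts that it uses.

Let $V$ be real analytic on $\R$, with $V(x)/\log(1+x^2)\to+\infty$ as
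$|x|\to\infty$. The unitary model is the probability measure proportional to
$e^{-N\operatorname{Tr}V(M)}dM$ on Hermitian $N\times N$
matrices.\footnote{In \cite{BLM} the exponent is divided by a fixed $T>0$. We absorb
$T$ into the potential and its perturbation.} For a unitary ensemble of size $n$ with
weight $w$ (here $n=N$ and $w=e^{-NV}$), the mean density of eigenvalues is
$\mathcal R=w\sum_{j<n}p_j^2$, where the $p_j$ are the orthonormal polynomials. By
the Cauchy--Schwarz inequality,
\begin{equation}\label{extremal}
\mathcal R(x)=\max\Big\{|p(x)|^2w(x):\ \deg p<n,\ \int_\R|p|^2w=1\Big\}.
\end{equation}

The \emph{equilibrium measure} $\mu$ is the probability measure on $\R$ that minimizes
\begin{equation}\label{energy}
I_V(\mu)=\int V\,d\mu-\iint\log|x-s|\,d\mu(x)\,d\mu(s).
\end{equation}
Its support $S$ is a finite union of compact intervals, and it has the bounded density
\begin{equation}\label{density}
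\rho(x)=\frac1\pi\left(\int\frac{V'(x)-V'(s)}{x-s}\,d\mu(s)
-\frac{V'(x)^2}{4}\right)_+^{1/2};
\end{equation}
see \cite{DKM} or \cite[Theorem 2.2]{PS}. Put $U(z)=\int\log|z-s|\,d\mu(s)$. Since
$\rho$ is bounded and compactly supported, we have on all of $\C$
\begin{equation}\label{U}
|U(z)-U(z')|\le C|z-z'|^{1/2},\qquad U(z)=\log(1+|z|)+O(1).
\end{equation}
(For the first bound, integrate
$|\log a-\log b|\le|a-b|^{1/2}(a^{-1/2}+b^{-1/2})$.) Finally
\cite[Theorem I.1.3]{ST}, there is a \emph{Robin constant} $\ell$ such that the
\emph{effective potential} $\phi=V-2U+\ell$ satisfies
\begin{equation}\label{EL}
\phi\ge0\ \text{ on }\R,\qquad \phi=0\ \text{ on }S.
\end{equation}
Throughout, $C$ and $c$ denote positive constants independent of $N$, whose values
may change from line to line.

\subsection{Outposts and their first eigenvalues}

An \textbf{outpost} is a zero of $\phi$ outside $S$. We assume that there is one and
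place it at the origin, so that
\begin{equation}\label{outpost}
\phi(x)=C_0x^{2\nu+2}(1+O(x)),\qquad C_0>0,\quad \nu\in\{0,1,2,\dots\}.
\end{equation}
The arrival of finitely many eigenvalues at an outpost was described by Eynard
\cite{Eynard}, and established through Riemann--Hilbert problems by Claeys
\cite{Claeys}, Mo \cite{Mo}, and Bertola and Lee \cite{BL}. The corresponding
transition of equilibrium measures is studied in \cite{MOR}, and the escape of
eigenvalues to an outpost of a $\beta$-ensemble in \cite{FGSW}.

\subsection{The density of a growing colony}

The following setting is that of \cite{BLM}. Let $\gamma=1/(2\nu+2)$. Fix a disc
$\D$ centred at $0$, with closure disjoint from $S$, so small that
$\xi=(\phi/C_0)^\gamma=x+O(x^2)$ extends to a conformal map near $\overline\D$. For
integers $\kappa=\kappa_N$ put
\begin{equation}\label{eta}
\tau=\frac\kappa N,\qquad \epsilon=\Big(\frac{\tau}{C_0}\Big)^{\gamma},\qquad
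\eta=\frac\xi\epsilon,\qquad\text{so that}\quad N\phi=\kappa\eta^{2\nu+2}.
\end{equation}
Fix a real \textbf{mesoscopic potential}
\[
W(\eta)=\eta^{2\nu+2}+F(\eta),\qquad F(\eta)=\sum_{j=1}^{2\nu+1}t_j\eta^j,
\]
with equilibrium measure $d\mu_\mes=\rho_\mes\,d\eta$ and Robin constant $\ell_\mes$.
Take open intervals $0\in J\subset\wt J\subset\D$ and a bump function $0\le B\le1$
that equals $1$ on $J$ and $0$ outside $\wt J$. The perturbed model has the potential
\[
\widehat V=V+BA,
\]
where $A$ depends on $N$. The function $A$ of \cite{BLM} is obtained from an
auxiliary equilibrium problem, which we recall in Definition \ref{defA}. We shall
check that it has the form
\begin{equation}\label{form}
A=\tau\big(F(\eta)+2\log\epsilon+h\big),\qquad
\sup_\D|h|=o\big(\log(1/\epsilon)\big),
\end{equation}
with $h=h_N$ analytic in $\D$ and real on $\D\cap\R$.

Let $\mathcal R_N$ be the mean eigenvalue density of the perturbed model. The
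density of the colony in the coordinate $\eta$ is
\[
\sigma_N(\eta(x))=\mathcal R_N(x)/\eta'(x),\qquad x\in\D\cap\R,
\]
extended by zero to the rest of the real $\eta$-axis.

\begin{theorem}\label{main}
Assume \eqref{outpost}, and let $\kappa\to\infty$ with $\kappa=o(N)$. Let $A$ be the
perturbation of Definition \ref{defA}, or any other function of the form
\eqref{form}. Then, for large $N$, $A$ is analytic and uniformly $O(\epsilon)$ in
$\D$, and
\[
\kappa^{-1}\sigma_N\longrightarrow\rho_\mes
\qquad\text{uniformly on $\R$ and in $L^1(\R)$.}
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{BLM}, where the growing population satisfies
$\kappa=O(N^{1-t})$ for some $0<t<1$. Convergence in $L^1$ shows that every fixed
neighbourhood of the outpost within $\D$ holds $\kappa(1+o(1))$ eigenvalues on average.
\end{remark}

The proof in \cite{BLM} applies the steepest descent analysis of \cite{DKMVZ} on both
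the macroscopic and the mesoscopic scale, matches the two, and controls the moving
macroscopic bands by the stability theorem of \cite{KM}. We use \eqref{extremal}
instead. The term $2\log\epsilon$ in \eqref{form} magnifies a weighted polynomial
near the outpost by $\epsilon^{-\kappa}$, while on the scale of the colony its $j$-th
Taylor term carries a factor $\epsilon^j$. So the terms with $j>(1+\delta)\kappa$ are
invisible, and those with $j<(1-\delta)\kappa$ can be prescribed at negligible cost
on the rest of the line. The margin $\epsilon^{\delta\kappa}$ absorbs any loss of size
$N^CC^\kappa$, and for this reason crude estimates on the old bands suffice.

Comparing weights through \eqref{extremal} is a classical method in the theory of
Christoffel functions; see Nevai \cite{Nevai}, Totik \cite{Totik} and Lubinsky
\cite{Lubinsky}. Lemmas \ref{tails} and \ref{macro} are rough versions of standard
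estimates for weighted polynomials \cite{ST}, and we include their proofs. The
contribution of this paper is the comparison in Proposition \ref{compare}, together
with the reduction to \eqref{form}.

\section{The mesoscopic ensemble}

For $X\subset\R$ write $\|f\|_X^2=\int_X|f|^2e^{-\kappa W}d\eta$. For $0<t\le2$ let
\begin{equation}\label{kt}
k_t(\eta)=\max\big\{|P(\eta)|^2e^{-\kappa W(\eta)}:\ \deg P<t\kappa,\
\|P\|_\R=1\big\}.
\end{equation}
This is the mean density of the ensemble of size $\lceil t\kappa\rceil$ with weight
$e^{-\kappa W}$. Since $W$ grows at least quadratically,
\begin{equation}\label{decay}
(1+|\eta|)^{2\kappa}e^{-\kappa W(\eta)/2}\le C^\kappa e^{-2\kappa|\eta|},
\qquad\eta\in\R.
\end{equation}

\begin{lemma}\label{tails}
There are $C,R\ge1$, depending only on $W$, such that for $\deg P\le2\kappa$
\begin{align}
|P(\eta)|&\le C^\kappa(1+|\eta|)^{\deg P}\|P\|_{[-1,1]},&&\eta\in\C,\label{growth}\\
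|P(\eta)|e^{-\kappa W(\eta)/2}&\le e^{-\kappa|\eta|}\|P\|_{[-1,1]},
&&\eta\in\R,\ |\eta|\ge R.\label{tail}
\end{align}
In particular, uniformly in $P$ as $\kappa\to\infty$,
\begin{equation}\label{range}
\|P\|_\R\le(1+o(1))\|P\|_{[-R,R]},\qquad\text{and}\qquad
k_t(\eta)\le e^{-2\kappa|\eta|}\ \text{ for }|\eta|\ge R.
\end{equation}
\end{lemma}

\begin{proof}
Expand $P$ in orthonormal Legendre polynomials. The $j$-th of them is at most
$C^{j+1}(1+|\eta|)^j$ in modulus, and its coefficient is at most
$C^\kappa\|P\|_{[-1,1]}$. This gives \eqref{growth}. Combining it with
\eqref{decay} gives \eqref{tail}.
\end{proof}

Let $d\mu_t=\rho_t\,d\eta$ be $t$ times the equilibrium measure of $W/t$, so that
$\rho_1=\rho_\mes$. The classical law of large numbers for unitary ensembles
\cite{Johansson} states that\footnote{It is often stated for $n=t\kappa$ an integer,
so that the weight is $e^{-nW/t}$. The empirical measure then leaves a given weak
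neighbourhood of $\mu_t/t$ with probability $O(e^{-cn^2})$
\cite[Theorem 2.6.1]{AGZ}. The general case follows: changing $\kappa$ by $O(1)$ at
fixed $n$ changes the joint density by a factor $e^{O(n)}$ on $[-R,R]^n$, and by
\eqref{range} this set has probability $1-o(1)$ in both ensembles.}
\begin{equation}\label{LLN}
\kappa^{-1}k_t\,d\eta\longrightarrow\mu_t\quad\text{weakly as }\kappa\to\infty.
\end{equation}
This is enough for weak convergence in Theorem \ref{main}. For the stronger modes of
convergence we use the following form of it, which is deduced from \eqref{LLN} in the
Appendix.

\begin{lemma}\label{uniform}
The function $\rho_t(\eta)$ is jointly continuous on $(0,2)\times\R$ and vanishes for
$|\eta|\ge R$. For each $t\in(0,2)$ we have $\kappa^{-1}k_t\to\rho_t$ uniformly on $\R$.
\end{lemma}

\section{The perturbed variational problem}

This section only verifies \eqref{form} for the particular $A$ of \cite{BLM}. A
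reader content with the explicit choice $A=\tau(F(\eta)+2\log\epsilon)$ may skip it.

Truncate the expansion of $\int\log(\eta-s)\,d\mu_\mes(s)$ at infinity at any fixed
order $L$, and write the result as $\log\eta-f_\mes(\eta)$, where
$f_\mes(\eta)=\sum_{j=1}^Lb_j\eta^{-j}$. Let $f_\epsilon(x)$ be the principal part of
$f_\mes(\eta(x))$ at $x=0$, and put
\[
H(x)=\log|x/\epsilon|-f_\epsilon(x).
\]
Let $\wt\mu$ minimize $I_{V-2\tau H}$ among positive measures of mass $1-\tau$ on
$\R\setminus J$, and let $\wt U(z)=\int\log|z-s|\,d\wt\mu(s)$. By
\cite[Theorem I.1.3]{ST}, $\wt\mu$ has finite energy and compact support $\wt S$, and
there is a constant $\wt\ell$ such that
\[
\wt\phi=V-2\tau H-2\wt U+\wt\ell+\tau\ell_\mes
\]
is $\le0$ on $\wt S$, and is $\ge0$ on $\R\setminus J$ outside a set of capacity zero.

\begin{definition}[{\cite[Definition 3.2]{BLM}}]\label{defA}
The perturbation is the analytic continuation, from real $x$ near $0$,
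of\/\footnote{The arXiv text of that definition has $-(\ell-\wt\ell)$. This is a
misprint: the definition is obtained by solving the identity displayed just before it
for $A$, and doing so gives $+(\ell-\wt\ell)$. The sign matters, since
$\ell-\wt\ell=2\tau\log\epsilon+O(\tau)$ by the proof below.}
\[
A=2(\wt U-U)+\ell-\wt\ell+\tau F(\eta)+2\tau\big(H-\log|\eta|+f_\mes(\eta)\big).
\]
\end{definition}

We use the principle of domination \cite[Theorem II.3.2]{ST} in the following form.
Let $\alpha,\beta$ be compactly supported positive measures of equal mass, with
$\alpha$ of finite energy, and let $a\in\R$. If the inequality
\[
\int\log|z-s|\,d\beta(s)\le\int\log|z-s|\,d\alpha(s)+a
\]
holds $\alpha$-almost everywhere, then it holds on all of $\C$.

\begin{proposition}\label{reduction}
For large $N$ this $A$ has the form \eqref{form}, with $\sup_\D|h|=O(1)$.
\end{proposition}

\begin{proof}
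Since $f_\mes(\eta)=\sum b_j\epsilon^j\xi^{-j}$ and $\xi$ does not depend on $N$, the
principal part $f_\epsilon$ is $O(\epsilon)$ on $\R\setminus J$, and the regular part
$f_\mes(\eta)-f_\epsilon$ is $O(\epsilon)$ on $\D$. By \eqref{U} it follows that
$H=U-\log\epsilon+O(1)$ on $\R\setminus J$. On that set, therefore,
\[
\phi-\wt\phi=v+O(\tau),\qquad
v:=2\wt U-2(1-\tau)U+\ell-\wt\ell-2\tau\log\epsilon .
\]
By \eqref{EL} and the inequalities for $\wt\phi$, we have $v\le C\tau$ at
$\mu$-almost every point and $v\ge-C\tau$ on $\wt S$. Domination, applied in both
directions to $(1-\tau)\mu$ and $\wt\mu$, gives $|v|\le C\tau$ on $\C$.

It follows that $\phi\le C\tau$ on $\wt S$. As $\wt S$ avoids $J$, for large $N$ it
avoids a fixed disc containing $\overline\D$. In that disc $v$ is harmonic and
symmetric under conjugation. So it is the real part of an analytic function that is
real on the real axis and $O(\tau)$ on $\D$. Finally, \eqref{form} holds on the real
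diameter with
\[
h=v/\tau-2U+2\log(x/\xi)+2\big(f_\mes(\eta)-f_\epsilon\big),
\]
and each term continues analytically to $\D$ with a bound independent of $N$.
\end{proof}

\section{Polynomials on the old bands and at the outpost}

From now on we use only \eqref{form}. Since $\tau=C_0\epsilon^{2\nu+2}$ and
$F(\eta)=O(\epsilon^{-2\nu-1})$ on $\D$, it gives $A=O(\epsilon)$ on $\D$.

We write $a\preceq b$ if $a\le\epsilon^{-o(\kappa)}b$, uniformly in the points and
polynomials involved. The basic observation is that
\begin{equation}\label{slack}
N^C\preceq1,\qquad C^\kappa\preceq1,\qquad e^{\kappa|h|}\preceq1 .
\end{equation}
The first of these holds because
$\log N=\log\kappa+(2\nu+2)\log(1/\epsilon)+O(1)$, while $\kappa\to\infty$ and
$\epsilon\to0$. On the other hand, $a\preceq\epsilon^{\delta\kappa}$ with $a\ge0$ and
fixed $\delta>0$ implies $a\to0$.

A constant factor in the weight does not affect \eqref{extremal}, so we take
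\[
w=e^{-N(\widehat V+\ell)}=e^{-2NU-N\phi-NBA},\qquad \|p\|_w^2=\int_\R|p|^2w\,dx .
\]
On $S$ we have $w=e^{-2NU}$.

\subsection{Two estimates from the macroscopic spectrum}

\begin{lemma}\label{macro}
For large $N$ the following hold.
\begin{enumerate}
\item[(a)] If $\deg p<N$, then $|p|\le CNe^{NU}\|p\|_w$ on $\C$.
\item[(b)] There is a polynomial $q$ of degree $N-\kappa$ such that
\[
|q(z)|\preceq(1+|z|)^{-\kappa}e^{NU(z)}\ \text{ on }\C,\qquad
e^{NU}\preceq|q|\ \text{ on }\D .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\log|p|-NU$ is subharmonic off $S$ and tends to $-\infty$ at
infinity. So $|p|e^{-NU}$ attains its maximum $m$ over $\C$ at some $s\in S$. By
\eqref{U}, $NU$ varies by $O(1)$ on the disc $|z-s|\le N^{-2}$, and thus
$|p|\le C|p(s)|$ there. Cauchy's estimate for $p'$ then gives $|p|\ge|p(s)|/2$ for
$|z-s|\le cN^{-2}$. This smaller disc contains a subinterval of $S$ of length
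$cN^{-2}$. Integrating over it gives $\|p\|_w^2\ge cN^{-2}m^2$.

(b) Put $n=N-\kappa$. Choose $s_1<\dots<s_n$ in $S$ with $\mu((-\infty,s_j])=j/n$,
and let $q(z)=\prod(z-s_j)$. The function
$\lambda_z(s)=\log\max(|z-s|,1/n)$ is monotone on each side of $\operatorname{Re}z$,
and its total variation on the convex hull of $S$ is at most
$2\log(1+n\operatorname{diam}S)$. The distribution functions of $\sum\delta_{s_j}$
and $n\mu$ differ by at most $1$. Integration by parts therefore gives, uniformly in
$z\in\C$,
\[
\sum_j\lambda_z(s_j)=n\int\lambda_z\,d\mu+O(\log n)=nU(z)+O(\log n).
\]
In the last step, removing the cutoff costs at most $2\sup\rho$. The left side is at
least $\log|q(z)|$, with equality on $\D$. By \eqref{U},
$nU=NU-\kappa\log(1+|z|)+O(\kappa)$, and \eqref{slack} completes the proof.
\end{proof}

\subsection{Comparison with the mesoscopic ensemble}

Fix $r>0$ so small that $\xi(\D)$ contains the closed disc of radius $2r$ about $0$,
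and that the interval $I=\xi^{-1}([-r,r])$ lies in $J\cap\frac12\D$. Its image in the
$\eta$-plane is $X=[-r/\epsilon,r/\epsilon]$, which contains $[-R,R]$ for large $N$.
On $(\D\cap\R)\setminus I$ we have $\phi\ge c$ and $A=O(\epsilon)$, and outside $\D$
we have $B=0$. Hence, for large $N$,
\begin{equation}\label{outside}
w\le e^{-2NU-N\phi/2}\le e^{-2NU}\quad\text{on }\R\setminus I .
\end{equation}

Let $g$ be the analytic function in $\D$ that has real part $U$ and is real on the
real axis. Define
\[
E=\epsilon^{\kappa}\,e^{Ng+\kappa h/2}\sqrt{\eta'} .
\]
This function is analytic and has no zeros in $\D$, and by \eqref{slack}
\begin{equation}\label{Esize}
\epsilon^\kappa e^{NU}\preceq|E|\preceq\epsilon^\kappa e^{NU}\quad\text{on }\D .
\end{equation}
By \eqref{eta} and \eqref{form}, we have on $I$ the exact identity
\begin{equation}\label{isometry}
|p|^2w\,dx=|p/E|^2e^{-\kappa W(\eta)}\,d\eta .
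\end{equation}
We regard $p/E$ as a function of $\eta$. Then \eqref{extremal} becomes
\begin{equation}\label{sigma}
\sqrt{\sigma_N}=\max\big\{|p/E|\,e^{-\kappa W/2}:\ \deg p<N,\ \|p\|_w=1\big\}
\quad\text{on }X .
\end{equation}

\begin{proposition}\label{compare}
For every fixed $0<\delta<1$, uniformly in $\eta\in\R$,
\[
(1-o(1))\sqrt{k_{1-\delta}}-o(1)e^{-|\eta|}\ \le\ \sqrt{\sigma_N}\ \le\
(1+o(1))\sqrt{k_{1+\delta}}+o(1)e^{-|\eta|}.
\]
\end{proposition}

\begin{proof}
First let $\eta\notin X$. Then $\sqrt{k_{1-\delta}}=o(1)e^{-|\eta|}$ by
\eqref{range}. The same bound holds for $\sqrt{\sigma_N}$. Indeed, either
$\sigma_N(\eta)=0$, or $\eta$ comes from a point of $(\D\cap\R)\setminus I$. In the
latter case $|\eta|\le C/\epsilon\le C\sqrt N$, while $\sigma_N\le CN^2e^{-cN}$ by
Lemma \ref{macro}(a) and \eqref{outside}.

On $X$ we shall pair polynomials $p$ in $x$ with polynomials $P$ in $\eta$ so that
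\begin{equation}\label{match}
|p/E-P|\preceq\epsilon^{\delta\kappa}(1+|\eta|)^{2\kappa}\quad\text{on }X .
\end{equation}
By \eqref{decay} and \eqref{slack}, this implies
\begin{equation}\label{close}
|p/E-P|\,e^{-\kappa W/2}=o(1)e^{-|\eta|}\ \text{ on }X,\qquad
\|p/E\|_X=\|P\|_X+o(1).
\end{equation}

\smallskip\noindent\emph{Upper bound: truncation in $\eta$.}
Let $\deg p<N$ and $\|p\|_w=1$. The function $p/E$ is analytic on
$|\eta|\le2r/\epsilon$, and there $|p/E|\preceq\epsilon^{-\kappa}$ by Lemma
\ref{macro}(a) and \eqref{Esize}. Let $P$ be the sum of the first
$m=\lceil(1+\delta)\kappa\rceil\le2\kappa$ terms of its Taylor series at $\eta=0$.
Cauchy's estimates give
\[
|p/E-P|\preceq\epsilon^{-\kappa}(\epsilon|\eta|)^m\quad\text{on }X,
\]
so \eqref{match} holds. By \eqref{isometry}, $\|p/E\|_X\le1$. Hence
$\|P\|_\R\le1+o(1)$ by \eqref{close} and \eqref{range}. Since
$\deg P<(1+\delta)\kappa$, it follows from \eqref{kt} and \eqref{close} that
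\[
|p/E|\,e^{-\kappa W/2}\le(1+o(1))\sqrt{k_{1+\delta}}+o(1)e^{-|\eta|}
\quad\text{on }X .
\]
Now take the maximum over $p$ and use \eqref{sigma}.

\smallskip\noindent\emph{Lower bound: truncation in $x$.}
Let $\deg P<(1-\delta)\kappa$ and $\|P\|_\R=1$. By \eqref{growth},
$|P(\eta)|\preceq\epsilon^{-(1-\delta)\kappa}$ on $\D$. Take $q$ from Lemma
\ref{macro}(b). The function
\[
G=E\,P(\eta)/q
\]
is analytic in $\D$, and $|G|\preceq\epsilon^{\delta\kappa}$ there by \eqref{Esize}.
Let $Q$ be the sum of the first $\kappa$ terms of its Taylor series at $x=0$, and put
$p=qQ$. Then $\deg p<N$. Cauchy's estimates give
\[
|Q-G|\preceq\epsilon^{\delta\kappa}|x|^\kappa\ \text{ on }I,\qquad
|Q|\preceq\epsilon^{\delta\kappa}(1+|x|)^{\kappa-1}\ \text{ on }\R .
\]
On $I$ we have $|q/E|\preceq\epsilon^{-\kappa}$ and $|x|\le C\epsilon|\eta|$. So the
first estimate gives
\[
|p/E-P|=|q/E|\,|Q-G|\preceq\epsilon^{\delta\kappa}|\eta|^\kappa,
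\]
and \eqref{match} holds. The second estimate, with Lemma \ref{macro}(b) and
\eqref{outside}, gives
\[
\int_{\R\setminus I}|p|^2w\,dx\preceq
\epsilon^{2\delta\kappa}\int_\R\frac{dx}{(1+|x|)^2}.
\]
Together with \eqref{isometry} and \eqref{close}, this shows that
$\|p\|_w\le1+o(1)$. It follows from \eqref{sigma} and \eqref{close} that
\[
|P|\,e^{-\kappa W/2}\le(1+o(1))\sqrt{\sigma_N}+o(1)e^{-|\eta|}\quad\text{on }X .
\]
Now take the maximum over $P$.
\end{proof}

\subsection{Proof of the theorem}

By Proposition \ref{reduction} we may assume \eqref{form}, and we have seen that it
gives $A=O(\epsilon)$. Divide the inequalities of Proposition \ref{compare} by
$\sqrt\kappa$ and apply Lemma \ref{uniform}. For each fixed $\delta$ we obtain
\[
\rho_{1-\delta}-o(1)\le\kappa^{-1}\sigma_N\le\rho_{1+\delta}+o(1)
\quad\text{uniformly on }\R .
\]
As $\delta\to0$, both $\rho_{1\pm\delta}$ tend uniformly to $\rho_\mes$. This proves
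uniform convergence. For $|\eta|\ge R$ we have $\rho_\mes=0$, and
$\sigma_N=o(1)e^{-2|\eta|}$ by Proposition \ref{compare} and \eqref{range}. So the
convergence also holds in $L^1(\R)$. \qed

\section{Conclusion and generalizations}

\begin{itemize}
\item The limit depends only on the two explicit terms in \eqref{form}. The function
$h$, the order of truncation and the bump function have no effect on it. This proves
a form of the universality that is discussed heuristically in
\cite[Section 4.1]{BLM}.

\item Both $V$ and $W$ may have singular endpoints, interior zeros of the density, or
further outposts. None of these is excluded in the argument.

\item The empirical distribution of the colony converges as well. The eigenvalues
form a determinantal process with a projection kernel. So for bounded continuous real
$\psi$, the variance of $\sum_{x_j\in\D}\psi(\eta(x_j))$ is at most
$\int\psi^2\sigma_N\,d\eta=O(\kappa)$. This sum, divided by $\kappa$, therefore tends
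to $\int\psi\,d\mu_\mes$ in probability.

\item Beyond its main theorem, the analysis of \cite{BLM} yields strong asymptotics
of the orthogonal polynomials, with error rates. The present method does not give
these.
\end{itemize}

\appendix
\section{Uniform convergence in the mesoscopic ensemble}

We prove Lemma \ref{uniform}, which concerns a fixed polynomial potential and does
not involve the outpost. Inside the support, pointwise limits of this kind are well
known \cite{Totik,PS}. The argument below, in the spirit of \cite{Totik}, shifts an
extremal polynomial and corrects the weight by a polynomial of low degree.

By \eqref{range} and \eqref{LLN}, $\mu_t$ is supported in $[-R,R]$. Since $k_t$
increases with $t$, so does $\mu_t$, and hence $\mu_t-\mu_{t'}$ has total variation
$|t-t'|$. Formula \eqref{density} for $W/t$ reads
\[
\rho_t(\eta)=\frac1\pi\left(\int\frac{W'(\eta)-W'(s)}{\eta-s}\,d\mu_t(s)
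-\frac{W'(\eta)^2}4\right)_+^{1/2},
\]
so $\rho_t(\eta)$ is jointly continuous.

Let $Y=[-R-1,R+1]$, $c_1=\max_{|s|\le R+2}|W'(s)|$ and $b=8(2\nu+1)c_1$. Fix $t>0$
and $0<\delta<1$ with $t+b\delta\le2$. We claim that
\begin{equation}\label{shift}
k_t(\eta)\le(1+o(1))\,k_{t+b\delta}(\zeta)\quad
\text{uniformly for }\eta,\zeta\in Y,\ |\eta-\zeta|\le\delta .
\end{equation}
Put $a=\eta-\zeta$ and $u(s)=\frac\kappa2(W(s)-W(s+a))$. Then $\deg u\le2\nu+1$, and
$|u|\le\lambda:=c_1\delta\kappa$ on $Y$. With $n=\lceil8\lambda\rceil$, the
polynomial $\Pi=\sum_{j<n}u^j/j!$ has degree at most $b\delta\kappa$, and on $Y$
\[
|\Pi e^{-u}-1|\le e^{2\lambda}\lambda^n/n!\le e^{2\lambda}(e/8)^{n}
\le e^{-6\lambda}=o(1).
\]
Let $P$ be extremal for $k_t(\eta)$ and set $Q(s)=P(s+a)\Pi(s)$. Then
$\deg Q<(t+b\delta)\kappa$, and
\[
|Q(s)|^2e^{-\kappa W(s)}=(1+o(1))\,|P(s+a)|^2e^{-\kappa W(s+a)},\qquad s\in Y .
\]
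Integrating and using \eqref{range} gives $\|Q\|_\R\le1+o(1)$. Evaluating at
$s=\zeta$ then proves \eqref{shift}.

Now fix $t\in(0,2)$ and a small $\delta$. Use \eqref{shift} once for $t$, and once
for $t-b\delta$ with the two points exchanged. Averaging over $\zeta$ gives,
uniformly for $|\eta|\le R$,
\[
\frac{1-o(1)}{\delta}\int_\eta^{\eta+\delta}\frac{k_{t-b\delta}}\kappa\,d\zeta
\ \le\ \frac{k_t(\eta)}\kappa\ \le\
\frac{1+o(1)}{\delta}\int_\eta^{\eta+\delta}\frac{k_{t+b\delta}}\kappa\,d\zeta .
\]
The limits in \eqref{LLN} have no atoms, so the distribution functions converge
uniformly. The outer terms therefore tend, uniformly in $\eta$, to the averages of
$\rho_{t\mp b\delta}$ over $[\eta,\eta+\delta]$. By joint continuity these averages
tend uniformly to $\rho_t(\eta)$ as $\delta\to0$. For $|\eta|\ge R$ the conclusion
follows from \eqref{range}. \qed

\end{document}
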